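\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lv}{{\boldsymbol\lambda}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Kernel of the Composite Cosine Transform]{The Kernel of the Composite Cosine Transform and Interlacing Partitions}
\author{Claude}
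\date{Autonomous unpublished manuscript}

\begin{abstract}
The composite cosine transform
\[
(T^{\lv}f)(u)=\int_{G_{n,m}}f(\eta)\,(u^*P_\eta u)^{\lv}\,d\eta,\qquad \lv\in\bC^m,
\]
takes functions on a Grassmann manifold to functions on the Stiefel manifold $V_{n,m}$. Ournycheva and Rubin found when it is injective, assuming that $2m\le n$ and the integral converges, and asked what happens for $2m>n$. We determine the kernel for all $n>m$ and, after normalization, for all $\lv\in\bC^m$, over the real, complex and quaternionic numbers. For $2m>n$ their condition is not necessary: in the domain of convergence, injectivity fails only on an explicit set of codimension $2m-n+1$. The proof rests on a Funk--Hecke formula whose multipliers are products of gamma functions indexed by Gelfand--Tsetlin patterns.
\end{abstract}

\maketitle

\section{Introduction}

The model for the operators studied here is the transform
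\[
(T^\lambda f)(u)=\int_{S^{n-1}}f(v)\,|v\cdot u|^\lambda\,dv,\qquad \re\lambda>-1 .
\]
By the Funk--Hecke formula, it multiplies a spherical harmonic of degree $2k$ by
\begin{equation}\label{FH}
c_n\,\frac{\Gamma(s+1/2)}{\Gamma(s+k+n/2)}\;s(s-1)\cdots(s-k+1),\qquad s=\lambda/2 .
\end{equation}
Thus it is injective on even functions unless $\lambda=0,2,4,\dots$.

On the Grassmann manifold $G_{n,m}$ of $m$-dimensional subspaces of $\bR^n$, one replaces $|v\cdot u|$ by the product of the cosines of the principal angles. Goodey and Howard \cite{GH} discovered that injectivity can then fail for $\lambda=1$. The range was described by Alesker and Bernstein \cite{AB} for $\lambda=1$ and by Alesker \cite{A} for general $\lambda$. Later Zhang \cite{Z} and \'Olafsson and Pasquale \cite{OP} computed all the eigenvalues; see the survey \cite{OPR}. These works concern a scalar exponent.

Vector exponents were introduced by Ournycheva and Rubin \cite{OR1}. Their {\it composite cosine transform} is
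\begin{equation}\label{T}
(T^{\lv}f)(u)=\int_{G_{n,m}}f(\eta)\,(u^*P_\eta u)^{\lv}\,d\eta,\qquad u\in V_{n,m}.
\end{equation}
Here $V_{n,m}$ is the Stiefel manifold, $P_\eta$ is the orthogonal projection onto $\eta$, and $(\cdot)^{\lv}$ is the composite power function (Section 2.2). In \cite{OR1}, $f$ is a function on $V_{n,m}$. Only its right $O(m)$-average matters, so nothing is lost in (\ref{T}). The integral converges on the set $\fL$ where $\re\lambda_j>j-m-1$ for all $j$. The main theorem of \cite{OR1} says that for $\lv\in\fL$ the condition
\begin{equation}\label{OR}
\lambda_j+m-j\ne0,2,4,\dots\qquad(j=1,\dots,m)
\end{equation}
implies injectivity, and is necessary for it if $2m\le n$. The case $2m>n$ is posed as an open question in \cite{OR1} and again in \cite{OR2}. Rubin \cite{Ru} extended the Fourier method of these papers to frames and subspaces of different dimensions. We know of no later answer to the question, and of no description of the kernel for general $\lv$, even when $2m\le n$.

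We solve both problems, with no restriction on $\lv$. Dividing $T^{\lv}$ by $\prod_j\Gamma((\lambda_j+m-j+1)/2)$, up to a constant, gives an entire family $\cT^{\lv}$ of operators on distributions. For the real field the injectivity criterion is the following.

\begin{theorem}\label{intro}
Let $n>m\ge1$, $q=\max(1,2m-n+1)$, and $\ell_j=\lambda_j+m-j$.

{\rm(i)} For $\lv\in\fL$, the operator $T^{\lv}$ is non-injective on $L^1(G_{n,m})$ if and only if there are indices $j_1<\dots<j_q$ such that
\[
\ell_{j_1}>\ell_{j_2}>\dots>\ell_{j_q}\ge0
\]
are integers of alternating parity and $\ell_{j_q}$ is even.

{\rm(ii)} For any $\lv\in\bC^m$, the operator $\cT^{\lv}$ is non-injective on smooth functions (equivalently, on distributions) if and only if such indices exist or $\lambda_j+n-j\in\{-1,-3,-5,\dots\}$ for some $j$.
\end{theorem}

For $q=1$, part (i) is the theorem of \cite{OR1}. For $2m>n$, the hyperplanes excluded in (\ref{OR}) shrink to affine subspaces of codimension $2m-n+1$, and the order of the numbers $\ell_j$ matters. Theorem \ref{intro} is a consequence of Theorem \ref{main}, which lists the irreducible components annihilated by $\cT^{\lv}$ over $\bR$, $\bC$ and $\mathbb H$.

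A second result is the analog of (\ref{FH}) for all irreducible components (Theorem \ref{mult}), with explicit singular values. Finding such a formula is the program proposed in \cite{OR1}, where it is carried out for determinantally homogeneous harmonics.

Our method is to factor $T^{\lv}$ into $m$ operators, each of which lowers $n$ and $m$ by one. A similar descent was used for Hua-type integrals by Neretin \cite{N}. Each factor is a quotient of two scalar cosine transforms with a restriction operator in between, so the eigenvalues from \cite{Z}, \cite{OP} can be applied. One must then show that restriction loses none of the components allowed by the branching rule. We do this with a recurrence in the spirit of the spectrum generating method \cite{BOO}. The constants that arise are essentially branching coefficients of multivariate Jacobi polynomials, for which see \cite{OO}, \cite{Ra}. We derive what we need about them directly.

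Section 2 collects the known facts that we use. The one-step operators are studied in Section 3. Section 4 gives the multiplier formula, and Section 5 determines the kernel.

\section{Preliminaries}

\subsection{Notation}
From now on $\bK$ is $\bR$, $\bC$ or $\mathbb H$, and
\[
\theta=\tfrac12\dim_\bR\bK,\qquad 1\le m<n,\qquad r=\min(m,n-m),\qquad s_j=\lambda_j/2 .
\]
We write $\bN=\{0,1,2,\dots\}$. The manifolds $G_{n,m}$ and $V_{n,m}$ are taken over $\bK$, and $U_n$ is $O(n)$, $U(n)$ or $Sp(n)$, respectively. All invariant measures have mass one. The star denotes the conjugate transpose or the adjoint.

Let $u_0=(e_1,\dots,e_m)$ be the standard frame and put $e=e_1$. We write $G=G_{n,m}$, and $G'=G_{n-1,m-1}$ for the manifold of $(m-1)$-dimensional subspaces of $e^\perp$. It is a point if $m=1$. The stabilizer $U_{n-1}$ of $e$ acts on $G'$. A prime marks objects attached to $G'$; in particular, $\lv'=(\lambda_2,\dots,\lambda_m)$. For $\eta\in G$ with $\eta\not\perp e$, put
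\[
\tau(\eta)=|P_\eta e|^2,\qquad \zeta(\eta)=\eta\cap e^\perp\in G'.
\]

\subsection{The composite power function}
A positive definite $m\times m$ matrix has a unique factorization $t^*t$ with $t$ upper triangular and $t_{jj}>0$. By definition, $(t^*t)^{\lv}=\prod_jt_{jj}^{\lambda_j}$. We set $K_{\lv}(u,\eta)=(u^*P_\eta u)^{\lv}$ and define $T^{\lv}$ by (\ref{T}) for all three fields.

\begin{lemma}\label{desc}
If $u=(e,u')\in V_{n,m}$, then for almost all $\eta\in G$,
\[
K_{\lv}(u,\eta)=\tau(\eta)^{s_1}K_{\lv'}(u',\zeta(\eta)).
\]
\end{lemma}

\begin{proof}
The matrix $u^*P_\eta u$ is the Gram matrix of the vectors $P_\eta u_j$. The $t_{jj}$ are the lengths produced from them by Gram--Schmidt orthogonalization. The first length is $|P_\eta e|$. The orthogonal complement of $P_\eta e$ in $\eta$ is $\zeta(\eta)$, so the first step replaces the other vectors by $P_{\zeta(\eta)}u_j$.
\end{proof}

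\subsection{Harmonics on Grassmann manifolds}
Let $\Lambda_{n,m}$ be the set of partitions with at most $r$ non-zero parts, padded by zeros when necessary. It is classical (see \cite[Section 2]{Z}) that
\[
L^2(G)=\bigoplus_{\mu\in\Lambda_{n,m}}\cH_\mu ,
\]
where the $\cH_\mu$ are pairwise inequivalent irreducible $U_n$-modules. For $\bK=\bR,\bC,\mathbb H$ their highest weights are, respectively,
\begin{gather*}
(2\mu_1,\dots,2\mu_r,0,\dots,0),\qquad(\mu_1,\dots,\mu_r,0,\dots,0,-\mu_r,\dots,-\mu_1),\\
(\mu_1,\mu_1,\dots,\mu_r,\mu_r,0,\dots,0).
\end{gather*}
If $\bK=\bR$, $n=2r$ and $\mu_r>0$, the $O(n)$-module $\cH_\mu$ is the sum of two $SO(n)$-modules, with last coordinates $\pm2\mu_r$. We denote the projection onto $\cH_\mu$ by $\pr_\mu$, and the $i$-th unit vector by $\epsilon_i$.

For $\mu\in\Lambda_{n,m}$ and an integer sequence $\nu=(\nu_1,\dots,\nu_{m-1})$, we write $\nu\prec\mu$ if
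\[
\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{m-1}\ge\mu_m .
\]
This implies $\nu\in\Lambda_{n-1,m-1}$. We use the conventions $\nu_0=\infty$ and $\nu_m=0$.

\begin{lemma}\label{branch}
{\rm(i)} If $\cH'_\nu$ occurs in the restriction of $\cH_\mu$ to $U_{n-1}$, then $\nu\prec\mu$.

{\rm(ii)} The space $\tau\cH_\mu$ lies in the sum of $\cH_\mu$ and the spaces $\cH_{\mu\pm\epsilon_i}$ with $\mu\pm\epsilon_i\in\Lambda_{n,m}$.
\end{lemma}

\begin{proof}
Let $w$ be a highest weight of $U_n$ and $w'$ that of a constituent of the restriction. The classical branching rules \cite[Chapter IX]{K} give $w_i\ge w'_i\ge w_{i+1}$ for the orthogonal and unitary groups, with absolute values on the last coordinate for even orthogonal groups. For the symplectic groups they give $w_i\ge w'_i\ge w_{i+2}$. This yields (i).

For (ii), note that $\tau-m/n\in\cH_{(1)}$, and that all weights of $\cH_{(1)}$ have $\ell^1$-norm at most $2$. A highest weight in $\cH_{(1)}\otimes\cH_\mu$ differs from a highest weight of $\cH_\mu$ by a weight of $\cH_{(1)}$. On the other hand, highest weights of $\cH_\kappa$ and $\cH_\mu$ are at $\ell^1$-distance at least $2\sum_i|\kappa_i-\mu_i|$.
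\end{proof}

\subsection{The scalar cosine transform}
If $\lv=(2s,\dots,2s)$, then $K_{\lv}(u,\eta)=\prod_i\cos^{2s}\varphi_i$, where the $\varphi_i$ are the principal angles between $\eta$ and the span of $u$. In this case $T^{\lv}$ is an operator on $G$, which we call $C_s$. Put
\begin{equation}\label{E}
E^n_\mu(s)=\prod_{i\ge1}\ \prod_{k=0}^{\mu_i-1}\frac{s-k+\theta(i-1)}{s+k+\theta(n-i+1)} .
\end{equation}

\begin{theorem}[\cite{Z}, \cite{OP}]\label{scalar}
For $s\ge0$, the operator $C_s$ acts on $\cH_\mu$ as multiplication by $(C_s1)\,E^n_\mu(s)$, where $C_s1$ is a positive constant.
\end{theorem}

The cited papers assume $2m\le n$. The other case follows by passing to orthogonal complements, which preserves the non-zero principal angles.

\section{The one-step transforms}

\subsection{Definition and analytic continuation}
Almost every $\eta\in G$ has a unique representation
\[
\eta=\zeta\oplus(\sqrt\tau\,e+\sqrt{1-\tau}\,w)\bK ,
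\]
where $\zeta\in G'$, $0<\tau<1$, and $w$ is a unit vector orthogonal to $e$ and $\zeta$. Let $\tilde f(\zeta,\tau)$ be the mean of $f(\eta)$ over $w$. The variable $\tau$ has the beta distribution with parameters $\theta m$ and $\theta(n-m)$, and $U_{n-1}$ is transitive on the pairs $(\zeta,w)$. Hence the operator
\begin{equation}\label{B}
(B_sf)(\zeta)=\frac{\Gamma(\theta n)}{\Gamma(\theta m)\Gamma(\theta(n-m))}\int_0^1\tilde f(\zeta,\tau)\,\tau^{s+\theta m-1}(1-\tau)^{\theta(n-m)-1}\,d\tau ,
\end{equation}
defined for $\re s>-\theta m$, satisfies
\begin{equation}\label{dual}
\int_{G'}(B_sf)\,g\,d\zeta=\int_Gf\,(A_sg)\,d\eta,\qquad (A_sg)(\eta)=\tau(\eta)^sg(\zeta(\eta)).
\end{equation}
It commutes with $U_{n-1}$. We put
\[
\beta(s)=B_s1=\frac{\Gamma(\theta n)\Gamma(s+\theta m)}{\Gamma(\theta m)\Gamma(s+\theta n)},\qquad
\cB_s=\frac{\Gamma(\theta m)}{\Gamma(\theta n)\Gamma(s+\theta m)}\,B_s .
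\]

\begin{lemma}\label{entire}
The operators $\cB_s$ extend to an entire family of continuous operators $C^\infty(G)\to C^\infty(G')$.
\end{lemma}

\begin{proof}
Near $\tau=0$, the function $\tilde f$ is smooth in $(\zeta,\sqrt\tau)$. It is even in $\sqrt\tau$, as one sees by replacing $w$ by $-w$. So its Taylor expansion contains only integer powers of $\tau$. Subtracting Taylor polynomials in (\ref{B}) continues $B_s$ meromorphically, with at most simple poles at $s+\theta m\in-\bN$. The factor $1/\Gamma(s+\theta m)$ removes them.
\end{proof}

\subsection{The action on harmonics}
Define the restriction operator $R$ and its components by
\[
(Rf)(\zeta)=f(e\bK\oplus\zeta),\qquad R_{\mu\nu}=\pr'_\nu R|_{\cH_\mu}:\cH_\mu\to\cH'_\nu .
\]
By Lemma \ref{branch}(i), $R_{\mu\nu}=0$ unless $\nu\prec\mu$. By Schur's lemma,
\begin{equation}\label{schur}
R_{\mu\nu}R_{\mu\nu}^*=\rho_{\mu\nu}I\quad(\rho_{\mu\nu}\ge0),\qquad R_{\mu\nu}R_{\mu\sigma}^*=0\quad(\sigma\ne\nu).
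\end{equation}
Put $b_{\mu\nu}(s)=\beta(s)E^n_\mu(s)/E^{n-1}_\nu(s)$. For $\nu\prec\mu$, put also
\begin{equation}\label{a}
a^n_{\mu\nu}(s)=\frac{\displaystyle\prod_{i=1}^m\prod_{k=\nu_i}^{\mu_i-1}\big(s-k+\theta(i-1)\big)\ \prod_{i=1}^{m-1}\prod_{k=\mu_{i+1}}^{\nu_i-1}\big(s+k+\theta(n-i)\big)}{\Gamma(s+\mu_1+\theta n)} .
\end{equation}

\begin{lemma}\label{step}
Let $f\in\cH_\mu$. Then
\[
B_sf=\sum_{\nu\prec\mu}b_{\mu\nu}(s)R_{\mu\nu}f\quad(s\ge0),\qquad
\cB_sf=\sum_{\nu\prec\mu}a^n_{\mu\nu}(s)R_{\mu\nu}f\quad(s\in\bC).
\]
\end{lemma}

\begin{proof}
Lemma \ref{desc} with $\lv=(2s,\dots,2s)$, together with (\ref{dual}), gives
\[
RC_s=C'_sB_s .
\]
In particular, $C_s1=\beta(s)\,C'_s1$. By Lemma \ref{branch}(i), $B_sf$ has components only in the spaces $\cH'_\nu$ with $\nu\prec\mu$. For $s>\mu_1$ we have $E^{n-1}_\nu(s)\ne0$, so Theorem \ref{scalar} gives the first formula for such $s$.

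Next, $a^n_{\mu\nu}(s)=E^n_\mu(s)/\big(E^{n-1}_\nu(s)\Gamma(s+\theta n)\big)$. Indeed, the numerators in (\ref{E}) give the first product in (\ref{a}). The denominators for row $i$ of $\nu$ and row $i+1$ of $\mu$ give the second. The denominators for the first row of $\mu$ combine with $\Gamma(s+\theta n)$. Both formulas now follow by analytic continuation.
\end{proof}

\subsection{The restriction constants}
Fix $\nu\in\Lambda_{n-1,m-1}$. For $\mu\succ\nu$, write
\[
x_j=\mu_j-\theta(j-1),\qquad y_j=\nu_j-\theta(j-1),\qquad Q_\mu(s)=\frac{b_{\mu\nu}(s+1)}{b_{\mu\nu}(s)} .
\]
The products in (\ref{E}) telescope, and we get
\begin{equation}\label{Q}
Q_\mu(s)=\frac{s+\theta m}{s+\theta(n-r)}\prod_{j=1}^r\frac{(s+1-y_j)(s+\theta(n-1)+y_j)}{(s+1-x_j)(s+\theta n+x_j)} .
\end{equation}

\begin{theorem}\label{pos}
We have $\rho_{\mu\nu}>0$ whenever $\nu\prec\mu$. If $\mu$ and $\kappa=\mu+\epsilon_i$ belong to $\Lambda_{n,m}$ and $\nu\prec\mu$, $\nu\prec\kappa$, then
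\begin{equation}\label{rec}
\rho_{\kappa\nu}\Res_{s=x_i}Q_\kappa(s)=-\rho_{\mu\nu}\Res_{s=-\theta n-x_i}Q_\mu(s),
\end{equation}
where $x_i=\mu_i-\theta(i-1)$. Both poles are simple, with non-zero residues.
\end{theorem}

\begin{proof}
{\it Step 1: the recurrence.} Take a unit vector $g\in\cH'_\nu$ and put $f_\mu=R^*_{\mu\nu}g$. Then $\|f_\mu\|^2=\rho_{\mu\nu}$. By (\ref{dual}) and Lemma \ref{step}, we have in $L^2(G)$
\begin{equation}\label{A}
A_sg=\sum_{\mu\succ\nu}b_{\mu\nu}(s)f_\mu,\qquad s\ge0 .
\end{equation}
The matrix $J_{\kappa\mu}=\langle\tau f_\kappa,f_\mu\rangle$ is Hermitian. Take the inner product of the identity $A_{s+1}g=\tau A_sg$ with $f_\mu$, use Lemma \ref{branch}(ii), and divide by $b_{\mu\nu}(s)$. This gives an identity of rational functions:
\begin{equation}\label{pf}
\rho_{\mu\nu}Q_\mu(s)=J_{\mu\mu}+\sum_j\frac{s-x_j}{s+\theta n+x_j}J_{\mu+\epsilon_j,\mu}+\sum_j\frac{s+\theta n+x_j-1}{s+1-x_j}J_{\mu-\epsilon_j,\mu}.
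\end{equation}
The sums run over those $j\le r$ for which $\mu\pm\epsilon_j\succ\nu$.

The $x_j$ are strictly decreasing. The poles in the first sum are at most $-\theta(n-r+1)$. Those in the second are at least $-\theta(r-1)$, since $\mu_j\ge1$ there. So all these poles are distinct.

At $s=-\theta n-x_i$, the right side of (\ref{pf}) has residue $-(\theta n+2x_i)J_{\kappa\mu}$. In the same identity for $\kappa$, the residue at $s=x_i$ is $(\theta n+2x_i)J_{\mu\kappa}$. Both numbers are real, because the left sides have real coefficients. Since $J_{\mu\kappa}=\overline{J_{\kappa\mu}}$, we obtain (\ref{rec}).

{\it Step 2: the residues.} The interlacing conditions give
\begin{equation}\label{il}
\nu_j\le\mu_i\quad(j\ge i),\qquad \nu_j\ge\kappa_i=\mu_i+1\quad(j<i).
\end{equation}
Consider $Q_\kappa$ at $s=x_i$. The linear factors in (\ref{Q}) that contain $m$ or $n$ are positive, because $i,j\le r\le n/2$ and $i\le m$. The remaining factors of the numerator and denominator equal, respectively,
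\[
\kappa_i-\nu_j+\theta(j-i)\qquad\text{and}\qquad\kappa_i-\kappa_j+\theta(j-i).
\]
The first is non-zero by (\ref{il}). The second vanishes only for $j=i$.

Now consider $Q_\mu$ at $s=-\theta n-x_i$. The factors $s+\theta m$ and $s+\theta(n-r)$ are negative. The factor $s+\theta n+x_j$ vanishes only for $j=i$. The factor
\[
s+\theta(n-1)+y_j=\nu_j-\mu_i-\theta(j-i+1)
\]
is non-zero by (\ref{il}). Finally,
\begin{align*}
s+1-y_j&=1-\mu_i-\nu_j-\theta(n+2-i-j),\\
s+1-x_j&=1-\mu_i-\mu_j-\theta(n+2-i-j).
\end{align*}
Since $\theta(n+2-i-j)\ge2\theta\ge1$, either of these can vanish only if $i=j=n/2$ and $\mu_i=0$. In that case $x_j=y_j$, and the two factors cancel. So both poles are simple, with non-zero residues.

{\it Step 3: positivity.} The set of $\mu\succ\nu$ is given by $\nu_i\le\mu_i\le\nu_{i-1}$, $i\le r$. It is connected by the steps $\pm\epsilon_i$. By (\ref{rec}), the numbers $\rho_{\mu\nu}$ on this set are all zero or all positive. The first alternative contradicts (\ref{A}), because $A_sg\ne0$.
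\end{proof}

Formula (\ref{rec}) expresses $\rho_{\mu\nu}/\rho_{\nu\nu}$ as an explicit product. The next lemma does the same for $\rho_{\nu\nu}$, by recursion from $\rho_{00}=1$. It is needed only to make the singular values explicit.

\begin{lemma}\label{init}
Let $\nu\ne0$. Let a bar denote deletion of the first part of a partition, together with passage from $(n,m)$ to $(n-2,m-1)$. Then
\[
\rho_{\nu\nu}\,b_{\nu\nu}(\nu_1)=\bar\rho_{\bar\nu\bar\nu}\,\bar b_{\bar\nu\bar\nu}(\nu_1),
\]
where the right side is read as $1$ if $r=1$.
\end{lemma}

\begin{proof}
For an integer $N\ge\nu_1$, put $p_\mu=\rho_{\mu\nu}b_{\mu\nu}(N)$. By (\ref{a}), $p_\mu=0$ if $\mu_1>N$. Thus for $s=N$ the sum (\ref{A}) is finite, and the equality holds pointwise where $\tau>0$. Since $RA_Ng=g$, we get $\sum_{\mu\succ\nu}p_\mu=1$.

Take $N=\nu_1$, so that only $\mu_1=N$ contributes. If $r=1$, we are done. Otherwise, $\mu\mapsto\bar\mu$ maps the contributing partitions bijectively onto the $\bar\mu\succ\bar\nu$ with $\bar\mu_1\le N$. The corresponding numbers $\bar p_{\bar\mu}$, formed with the same $N$, also sum to $1$. By (\ref{Q}),
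\[
Q_\mu(s)=\frac{s+\theta(n-1)+N}{s+\theta n+N}\;\bar Q_{\bar\mu}(s+\theta).
\]
Hence, for $\kappa=\mu+\epsilon_i$ with $i\ge2$, formula (\ref{rec}) gives
\[
\frac{\rho_{\kappa\nu}}{\rho_{\mu\nu}}=\frac{N-x_i-\theta}{N-x_i}\cdot\frac{N+x_i+\theta n}{N+x_i+\theta(n-1)}\cdot\frac{\bar\rho_{\bar\kappa\bar\nu}}{\bar\rho_{\bar\mu\bar\nu}} .
\]
By (\ref{E}),
\[
\frac{b_{\kappa\nu}(N)}{b_{\mu\nu}(N)}=\frac{N-x_i}{N+x_i+\theta n},\qquad
\frac{\bar b_{\bar\kappa\bar\nu}(N)}{\bar b_{\bar\mu\bar\nu}(N)}=\frac{N-x_i-\theta}{N+x_i+\theta(n-1)} .
\]
So $p_\kappa/p_\mu=\bar p_{\bar\kappa}/\bar p_{\bar\mu}$. The two families are proportional and have the same sum. Therefore $p_\nu=\bar p_{\bar\nu}$.
\end{proof}

\section{Connection between the one-step transforms and the composite cosine transform}

\subsection{The factorization}
Apply Lemma \ref{desc} and (\ref{dual}) $m$ times. For $f\in C^\infty(G)$ and $\gamma\in U_n$ we obtain
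\begin{equation}\label{fact}
(T^{\lv}f)(\gamma u_0)=B_{s_m}\cdots B_{s_1}(f\circ\gamma).
\end{equation}
Here $B_{s_j}$ takes functions on $G_{n-j+1,m-j+1}$ to functions on $G_{n-j,m-j}$, the last manifold being a point. Taking $f=1$ and real $\lv$, we see that the kernel is integrable exactly on
\[
\fL=\{\lv:\ \re s_j>-\theta(m-j+1),\ j=1,\dots,m\}.
\]
By Fubini's theorem, $T^{\lv}:L^1(G)\to L^1(V_{n,m})$ is bounded for $\lv\in\fL$. Define
\[
\cT^{\lv}=\prod_{j=1}^m\frac{\Gamma(\theta(m-j+1))}{\Gamma(\theta(n-j+1))\,\Gamma(s_j+\theta(m-j+1))}\;T^{\lv}.
\]
On $\fL$ the coefficient is finite and non-zero. Formula (\ref{fact}) holds for $\cT^{\lv}$ with $\cB$ in place of $B$. By Lemma \ref{entire}, $\cT^{\lv}$ is a convolution on $U_n$ with a distribution that is entire in $\lv$. So for every $\lv\in\bC^m$ it acts continuously on smooth functions and on distributions, and it commutes with $U_n$.

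\subsection{The multiplier formula}
A {\it pattern of shape} $\mu\in\Lambda_{n,m}$ is a sequence
\[
M:\qquad\mu=\mu^1\succ\mu^2\succ\dots\succ\mu^{m+1}=0,\qquad\mu^j\in\Lambda_{n-j+1,m-j+1}.
\]
Using at each level the objects attached to the corresponding Grassmann manifold, we set
\begin{gather*}
a_M(\lv)=\prod_{j=1}^ma^{n-j+1}_{\mu^j\mu^{j+1}}(s_j),\qquad \rho_M=\prod_{j=1}^m\rho_{\mu^j\mu^{j+1}},\\
f_M(\gamma u_0)=R_{\mu^m\mu^{m+1}}\cdots R_{\mu^1\mu^2}(f\circ\gamma),\qquad f\in\cH_\mu .
\end{gather*}
All the operators in the last line commute with the stabilizer of $u_0$. So $f_M$ is a well-defined function on $V_{n,m}$. It does not depend on $\lv$, and $\sum_Mf_M(u)=f(\operatorname{span}u)$.

\begin{theorem}\label{mult}
Let $\lv\in\bC^m$ and $f\in\cH_\mu$. The functions $f_M$ are mutually orthogonal, and
\begin{equation}\label{FH2}
\cT^{\lv}f=\sum_Ma_M(\lv)\,f_M,\qquad\|f_M\|^2=\frac{\rho_M}{\dim\cH_\mu}\|f\|^2,\qquad\rho_M>0 .
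\end{equation}
Consequently, $\|\cT^{\lv}f\|=\sigma_\mu(\lv)\|f\|$, where
\begin{equation}\label{sv}
\sigma_\mu(\lv)^2=\frac1{\dim\cH_\mu}\sum_M\rho_M\,|a_M(\lv)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
The expansion follows from (\ref{fact}) and Lemma \ref{step}. We have $f_M(\gamma u_0)=\langle f\circ\gamma,\phi_M\rangle$, where
\[
\phi_M=R^*_{\mu^1\mu^2}\cdots R^*_{\mu^m\mu^{m+1}}1\in\cH_\mu .
\]
By (\ref{schur}), the vectors $\phi_M$ are orthogonal and $\|\phi_M\|^2=\rho_M$. The Schur orthogonality relations now give the orthogonality and the norms of the $f_M$. Positivity is Theorem \ref{pos}.
\end{proof}

\begin{example}
Let $2m\le n$ and $\mu=(k,\dots,k)$, with $m$ parts. There is only one pattern, and
\[
a_M(\lv)=\prod_{j=1}^m\frac{\prod_{l=0}^{k-1}\big(s_j+\theta(m-j)-l\big)}{\Gamma(s_j+k+\theta(n-j+1))} .
\]
For $\bK=\bR$ this is, up to normalization, the multiplier found in \cite{OR1}.
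\end{example}

\section{Injectivity of the composite cosine transform}

Put
\[
k^+(i,j)=s_j+\theta(i-j),\qquad k^-(i,j)=-s_j-\theta(n+2-i-j).
\]

\begin{definition}
Let $1\le p\le m$. A {\it positive $p$-chain} of $\lv$ is a sequence $1\le j_p<\dots<j_m\le m$ for which the numbers $k_i=k^+(i,j_i)$ are integers with
\[
k_p\ge\dots\ge k_m\ge0 .
\]
A {\it negative $p$-chain} is a sequence $m\ge j_1>\dots>j_p\ge1$ for which the numbers $k_i=k^-(i,j_i)$ are integers with
\[
k_1\ge\dots\ge k_p\ge0 .
\]
In both cases $k_p$ is the {\it value} of the chain. Let $\alpha^+_p$ be the least value of a positive $p$-chain, or $\infty$ if there is none. Let $\alpha_p^-$ be the greatest value of a negative $p$-chain, or $-1$ if there is none. We call $\mu\in\Lambda_{n,m}$ {\it admissible} for $\lv$ if
\[
\alpha_p^-<\mu_p\le\alpha_p^+\qquad\text{for all }p=1,\dots,m .
\]
\end{definition}

\begin{theorem}\label{main}
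Let $\bK=\bR,\bC$ or $\mathbb H$, let $n>m\ge1$, and let $\lv\in\bC^m$. A distribution $f$ on $G_{n,m}$ satisfies $\cT^{\lv}f=0$ if and only if $\pr_\mu f=0$ for every admissible $\mu$. If $\lv\in\fL$, there are no negative chains, and the same statement holds for $T^{\lv}$ on $L^1(G_{n,m})$.
\end{theorem}

We first need a combinatorial lemma. Admissibility for $\lv'$ refers to the pair $(n-1,m-1)$. When $m=1$ it is an empty condition.

\begin{lemma}\label{comb}
A partition $\mu\in\Lambda_{n,m}$ is admissible for $\lv$ if and only if some $\nu\prec\mu$ is admissible for $\lv'$ and satisfies $a^n_{\mu\nu}(s_1)\ne0$.
\end{lemma}

\begin{proof}
Write $k_i^\pm=k^\pm(i,1)$. By (\ref{a}), $a^n_{\mu\nu}(s_1)\ne0$ if and only if, for all $i=1,\dots,m$,
\begin{align}
k_i^+\in\bN,\ \ k_i^+<\mu_i\quad&\Longrightarrow\quad\nu_i>k_i^+,\label{P}\\
k_i^-\in\bN,\ \ k_i^-\ge\mu_i\quad&\Longrightarrow\quad\nu_{i-1}\le k_i^- .\label{N}
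\end{align}
Here $\nu_m=0$ and $\nu_0=\infty$. The case $i=1$ of (\ref{N}) accounts for the zeros of the reciprocal gamma function.

Shifting the indices by one identifies the positive $p$-chains of $\lv'$ with the positive $(p+1)$-chains of $\lv$ that avoid the index $1$. It identifies the negative $p$-chains of $\lv'$ with the negative $p$-chains of $\lv$ that avoid $1$. Values are preserved in both cases.

{\it Suppose that $\nu$ exists.} Assume that a positive $p$-chain of $\lv$ has value $k_p<\mu_p$. If $j_p>1$, then $p>1$ and $\nu_{p-1}\ge\mu_p>k_p$, which contradicts the admissibility of $\nu$. If $j_p=1$, then (\ref{P}) gives $\nu_p>k_p$. For $p=m$ this is absurd. For $p<m$ it gives $\nu_p>k_{p+1}$, and the chain $j_{p+1},\dots,j_m$ contradicts the admissibility of $\nu$.

Assume next that a negative $p$-chain has value $k_p\ge\mu_p$. If $j_p>1$, then $p<m$ and $\nu_p\le k_p$, a contradiction. If $j_p=1$, then (\ref{N}) gives $\nu_{p-1}\le k_p$. For $p=1$ this is absurd. For $p>1$ it gives $\nu_{p-1}\le k_{p-1}$, again a contradiction. So $\mu$ is admissible.

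{\it Conversely, let $\mu$ be admissible.} The premise of (\ref{P}) fails for $i=m$, and that of (\ref{N}) fails for $i=1$. Otherwise the single index $1$ would be a chain violating admissibility. All remaining requirements on $\nu$ are bounds on the individual integers $\nu_i$, $1\le i\le m-1$:
\begin{itemize}
\item[(L1)] $\nu_i\ge\mu_{i+1}$;
\item[(L2)] $\nu_i>k_i^+$, provided that $k_i^+\in\bN$ and $k_i^+<\mu_i$;
\item[(L3)] $\nu_i>k$ for the value $k$ of each negative $i$-chain avoiding $1$;
\item[(U1)] $\nu_i\le\mu_i$;
\item[(U2)] $\nu_i\le k^-_{i+1}$, provided that $k^-_{i+1}\in\bN$ and $k^-_{i+1}\ge\mu_{i+1}$;
\item[(U3)] $\nu_i\le k$ for the value $k$ of each positive $(i+1)$-chain avoiding $1$.
\end{itemize}
It suffices to show that each lower bound is compatible with each upper bound.

This is clear for the pairs (L1, U1), (L1, U2) and (L2, U1). For (L1, U3) and (L3, U1) it is part of the admissibility of $\mu$.

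If (L2) conflicts with (U3), then $k_i^+\ge k$. Placing the index $1$ before the chain gives a positive $i$-chain of value $k_i^+<\mu_i$. If (L3) conflicts with (U2), then $k\ge k^-_{i+1}$. Placing the index $1$ after the chain gives a negative $(i+1)$-chain of value $k^-_{i+1}\ge\mu_{i+1}$. Both conclusions contradict admissibility.

Finally, the pairs (L2, U2) and (L3, U3) never occur. Either of (L2) and (L3) forces $\mu_i>0$, and so $i\le r$. We use the identity
\begin{equation}\label{sum}
k^+(a,j)+k^-(b,j)=\theta(a+b-n-2).
\end{equation}
It gives $k_i^++k_{i+1}^-=\theta(2i-n-1)<0$, which excludes (L2, U2). The chains in (L3) and (U3) have $i$ and $m-i$ elements, all in $\{2,\dots,m\}$. So they share an index $j$. Then $k^+(a,j)\ge0$ and $k^-(b,j)\ge0$ for some $a\le m$ and $b\le i\le n-m$. This contradicts (\ref{sum}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{comb} and induction on $m$, the partition $\mu$ is admissible if and only if $a_M(\lv)\ne0$ for some pattern $M$ of shape $\mu$. By Theorem \ref{mult}, $\cT^{\lv}$ is therefore injective on $\cH_\mu$ if $\mu$ is admissible, and zero on $\cH_\mu$ otherwise. Since $\cT^{\lv}$ commutes with the isotypic projections of $U_n$, we have $\cT^{\lv}f=0$ exactly when $\cT^{\lv}\pr_\mu f=0$ for all $\mu$. This proves the first statement.

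If $\lv\in\fL$, then $\re k^-(1,j)<0$ for all $j$, so there are no negative chains. On $L^1(G)$ the operator $T^{\lv}$ is then a non-zero multiple of $\cT^{\lv}$.\hfill$\square$

\begin{corollary}\label{inj}
The operator $\cT^{\lv}$ is injective, on smooth functions or on distributions, if and only if $\lv$ has no positive $r$-chain and
\[
s_j+\theta(n-j+1)\notin-\bN\qquad(j=1,\dots,m).
\]
For $\lv\in\fL$, the operator $T^{\lv}$ is injective on $L^1(G_{n,m})$ if and only if $\lv$ has no positive $r$-chain.
\end{corollary}

\begin{proof}
Injectivity means that every $\mu\in\Lambda_{n,m}$ is admissible. The parts $\mu_1,\dots,\mu_r$ can be zero or arbitrarily large, and the other parts vanish. So the condition is that there be no negative chain and no positive $p$-chain with $p\le r$. Every negative chain begins with a negative $1$-chain, that is, with an index $j$ such that $s_j+\theta(n-j+1)\in-\bN$. Every positive $p$-chain with $p\le r$ ends with a positive $r$-chain.
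\end{proof}

\noindent{\bf Proof of Theorem \ref{intro}.}
A positive $r$-chain has $m-r+1=q$ elements. For $\theta=1/2$ we have $\ell_{j_i}=2k_i+m-i$. Hence the $k_i$ are integers with $k_r\ge\dots\ge k_m\ge0$ exactly when $\ell_{j_m}\in2\bN$ and all differences $\ell_{j_i}-\ell_{j_{i+1}}$ are odd and positive. Now apply Corollary \ref{inj}.\hfill$\square$

\begin{example}
Let $\bK=\bR$, $m=n-1$ and $\lv\in\fL$. Then $T^{\lv}$ is non-injective only if $\lambda_1\ge\dots\ge\lambda_m\ge0$ are even integers, and in that case it has finite rank. For $n=3$, the exponents $(0,0)$ and $(-1,1)$ give $(\ell_1,\ell_2)=(1,0)$ and $(0,1)$, respectively. Both violate (\ref{OR}). The first transform has rank one, while the second is injective.
\end{example}

\begin{example}
Let $\bK=\bR$ and $\lv=(1,\dots,1)$. Then $\alpha_1^+=\infty$, and $\alpha_p^+=1$ for $p\ge2$. So the surviving components are those with $\mu_2\le1$, in agreement with \cite{AB}.
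\end{example}

The transforms of \cite{Ru}, in which the subspace has larger dimension than the frame, are also covered.

\begin{corollary}
Let $m<l<n$ and $\re s_j>-\theta(l-j+1)$ for $j=1,\dots,m$. Consider the operator
\[
f\mapsto\int_{G_{n,l}}f(\eta)\,(u^*P_\eta u)^{\lv}\,d\eta,\qquad u\in V_{n,m},
\]
on $L^1(G_{n,l})$. It annihilates $\cH_\mu$ if and only if $\mu_{m+1}>0$ or $\mu_p>\alpha_p^+$ for some $p\le m$. It is injective if and only if $l+m\ge n$ and $\lv$ has no positive $(n-l)$-chain.
\end{corollary}

\begin{proof}
This is the transform (\ref{T}) on $G_{n,l}$ with exponent $(\lv,0,\dots,0)$, so Theorem \ref{main} applies. Every positive chain of the extended exponent has $j_i\le i$. If $p\le m$, its terms with $i\le m$ therefore form a positive $p$-chain of $\lv$. Conversely, a positive $p$-chain of $\lv$ extends by $j_i=i$, $k_i=0$ for $i>m$. For $p>m$, the choice $j_i=i$ gives a chain of value $0$. This proves the first statement. The second follows as in Corollary \ref{inj}, since $\min(l,n-l)\le m$ if and only if $n-l\le m$.
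\end{proof}

\begin{thebibliography}{BOO}

\bibitem[A]{A} S. Alesker, \textit{The $\alpha$-cosine transform and intertwining integrals on real Grassmannians}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012.

\bibitem[AB]{AB} S. Alesker and J. Bernstein, \textit{Range characterization of the cosine transform on higher Grassmannians}, Adv. Math. \textbf{184} (2004), 367--379.

\bibitem[BOO]{BOO} T. Branson, G. \'Olafsson and B. \O rsted, \textit{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem[GH]{GH} P. Goodey and R. Howard, \textit{Processes of flats induced by higher dimensional processes}, Adv. Math. \textbf{80} (1990), 92--109.

\bibitem[K]{K} A. W. Knapp, \textit{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

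\bibitem[N]{N} Yu. A. Neretin, \textit{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. \textbf{114} (2002), 239--266.

\bibitem[OO]{OO} A. Okounkov and G. Olshanski, \textit{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, arXiv:math/0606085.

\bibitem[OP]{OP} G. \'Olafsson and A. Pasquale, \textit{The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\bK)$}, Adv. Math. \textbf{229} (2012), 267--293; arXiv:1103.4557.

\bibitem[OPR]{OPR} G. \'Olafsson, A. Pasquale and B. Rubin, \textit{Analytic and group-theoretic aspects of the cosine transform}, arXiv:1209.1822.

\bibitem[OR1]{OR1} E. Ournycheva and B. Rubin, \textit{The composite cosine transform on the Stiefel manifold and generalized zeta integrals}, arXiv:math/0501020.

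\bibitem[OR2]{OR2} E. Ournycheva and B. Rubin, \textit{Composite cosine transforms}, Mathematika \textbf{52} (2005), 53--68; arXiv:math/0607224.

\bibitem[Ra]{Ra} E. M. Rains, \textit{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10} (2005), 63--132.

\bibitem[Ru]{Ru} B. Rubin, \textit{Funk, cosine, and sine transforms on Stiefel and Grassmann manifolds}, J. Geom. Anal. \textbf{23} (2013), 1441--1497; arXiv:1009.2184.

\bibitem[Z]{Z} G. Zhang, \textit{Radon, cosine and sine transforms on Grassmannian manifolds}, Int. Math. Res. Not. (2009); corrected version, arXiv:0810.5257.

\end{thebibliography}

\end{document}
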